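# Identification of Vector ARMA Models from Subsampled, Aggregated and Staggered Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a stationary vector ARMA$(p,m)$ model is generically identified from second moments if each series has its own sampling period and offset and is recorded as a stock or a flow. The condition is necessary and sufficient, and no series has to be observed at the frequency of the model. Every VAR of order at least two is generically identified under every such scheme, apart from an alternating sign that arises only when all series are stocks with even periods. We also settle two conjectures of Mlikota (2026) on scalar autoregressions. They hold outside a proper algebraic subset of the parameter space, but they are false as stated: two monthly AR(4) processes with different innovation variances can have identically distributed quarterly sums. In continuous time, we characterize the sampling schemes and model orders for which aliasing is confined to a null set.

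**Keywords:** Temporal Aggregation; Mixed Frequencies; Non-Synchronous Observations; Aliasing; Generic Identification.

**JEL classification:** C18; C22; C32.

## 1 Introduction

Dynamic economic models are often written at a finer time scale than that of the data. Whether their parameters can still be recovered has been asked since Telser (1967), Phillips (1973) and Palm and Nijman (1984). The answer is known only in special cases. Even for a scalar autoregression it is the subject of two conjectures (Mlikota, 2026).

Series differ in how often they are recorded, in when they are recorded, and in whether the record is a snapshot (a stock) or a sum (a flow). All three features matter. Table 1 shows what our main theorem gives when slow series are recorded every third period.

| Sampling scheme | Generically finite identified set iff | Generic point identification iff |
|---|---|---|
| Stocks, simultaneous | $m\le p$ | $m\le p-2$ |
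| Stocks, staggered | $m\le p-1$ | $m\le p-1$ |
| Flows, simultaneous | $m\le p+1$ | $m\le p-1$ |
| Flows, staggered | $m\le p$ | $m\le p$ |
| Some series every period, the others simultaneous stocks | $m\le p$ | $m\le p$ |
| Some series every period, the others simultaneous flows | $m\le p+1$ | $m\le p+1$ |

*Table 1: An $n$-dimensional ARMA$(p,m)$ model with $np\ge2$ and sampling period three.*

We aim at a single criterion for all such schemes. The view of staggered observations as a source of identification comes from Linton, Tang and Wu (2022), who study daily returns from markets that close at different times. They stack the staggered observations so that each loading vector appears twice, and use the equality of the copies to help identify factors at a frequency at which nothing is observed. Analogous equalities arise in the autocovariances of the stacked data. Each cross-covariance has one exponential expansion for leads and another for lags. On a window of lags the two expansions describe the same number, so they must agree there. These equalities decide identification, although the lags in the window need not be observed.

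We obtain three results. Theorem 1 classifies all periodic stock and flow schemes, for all dimensions and orders. Corollary 2 and Theorem 2 show that Mlikota's conjectures are generically true but false as stated. Theorem 3 gives the classification in continuous time for a common sampling interval.

### 1.1 Literature Review

Earlier work follows four routes. The first derives the ARMA process followed by a sampled or aggregated series and compares parameters (Telser, 1967; Amemiya and Wu, 1972; Palm and Nijman, 1984; Nijman and Palm, 1990). It shows that the autoregressive roots are determined up to roots of unity, and it contains the scalar order conditions and the sign ambiguity for stocks. Mlikota (2026) is the closest work. He characterizes the identified set of a scalar AR$(p)$ by matching the coefficients of the exponential terms in its autocovariances, and our Lemma 2 extends that criterion. He proves his conjectures for sampling period two, and for real roots (with an odd period in the flow case). He checks further cases numerically.

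The second route assumes that some series is observed in every period. Anderson et al. (2016) prove generic identification of VARs in that setting, by blocking and by extended Yule–Walker equations. Zadrozny (2016) treats VARMA models, and Gersing, Sögner and Deistler (2022) treat cointegration. Deistler, Koelbl and Anderson (2017) show that identification can fail when the moving-average order exceeds the autoregressive order.

The third route uses non-Gaussian shocks. Gong et al. (2015) and Tank, Fox and Shojaie (2019) thereby identify first-order systems without a series observed in every period.

The fourth concerns continuous time. Phillips (1973) describes aliasing in first-order systems, and Hansen and Sargent (1983) show that positivity of the spectrum limits the number of aliases. The usual remedies are prior restrictions on coefficients (Blevins, 2017) or on frequencies (Schlemm and Stelzer, 2012). For scalar models, the idea that the sampled moving-average part can distinguish aliases goes back at least to Pandit and Wu (1975).

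Our results need no fast series, no higher moments and no prior restrictions. They concern stationary models with non-singular spectra, so they do not contain the singular and cointegrated cases of the second route.

### 1.2 Roadmap and Notation

Section 2 sets out the model and its stacked representation, and Section 3 states the theorems. Section 4 gives a numerical counterexample, and Section 5 returns to time zones. All proofs are in the Supplement.

We write $L$ for the lag operator, $\mathrm i$ for the imaginary unit, $e_i$ for a coordinate vector and $\xi^*$ for a conjugate transpose. A Laurent polynomial has *degree at most $m$* if its exponents lie in $[-m,m]$. A property is *generic* if it holds outside the zero set of a non-zero polynomial in the parameters. It then holds on an open dense set of full measure.

## 2 Model

### 2.1 Setup

Let $x_t\in\mathbb R^n$ satisfy $a(L)x_t=b(L)\varepsilon_t$. Here $a(z)=I-A_1z-\dots-A_pz^p$ with $p\ge1$, the polynomial $b$ has degree at most $m\ge0$, and $\varepsilon_t$ is white noise with variance $\Sigma$. Put $M(z)=b(z)\Sigma b(1/z)^\intercal$. The autocovariance generating function is
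$$f(z)=\sum_h\mathbb E[x_{t+h}x_t^\intercal]z^h=a(z)^{-1}M(z)\,a(1/z)^{-\intercal}.\tag{2.1}$$

**Assumption 1.** The parameter $\theta=(a,M)$ lies in the set $\Theta$ defined as follows.

(i) The coefficients are real, and $\det a(z)\ne0$ for $|z|\le1$.

(ii) $M(z)=M(1/z)^\intercal$ has degree at most $m$ and is positive definite on $|z|=1$.

By spectral factorization, $M$ corresponds to exactly one pair $(b,\Sigma)$ with $b(0)=I$ and $\det b(z)\neq0$ for $|z|\le 1$. The set $\Theta$ is open in a real vector space. We put $K=np$, write $\det a(z)=\prod_{k=1}^K(1-\lambda_kz)$, and call the $\lambda_k$ the *roots* of $\theta$.

**Assumption 2.** For known integers $q_i\ge1$, $\tau_i$ and $\kappa_i\ge0$, with $\kappa_i=0$ if $q_i=1$, we observe
$$y_{i,t}=w_i(L)x_{i,t},\qquad t\in\tau_i+q_i\mathbb Z,\qquad w_i(z)=(1+z+\dots+z^{q_i-1})^{\kappa_i}.$$

A stock has $\kappa_i=0$ and a flow has $\kappa_i=1$. The weights of Mariano and Murasawa (2003) for growth rates correspond to $\kappa_i=2$.

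Two parameters are *equivalent* if they give the same covariances for the observations. Under Gaussianity this means the same law. The *identified set* of $\theta$ consists of all points of $\Theta$ equivalent to it. Define
$$r_i=p-m+\kappa_i,\qquad q_{ij}=\gcd(q_i,q_j),\qquad d_{ij}=\tau_i-\tau_j,\qquad g=\gcd(q_1,\dots,q_n),$$
and let $Q$ be twice the least common multiple of the $q_i$.

One ambiguity is always present when all series are stocks and $g$ is even. The process $(-1)^{t-\tau_i}x_{i,t}$ then gives the same observations. Its parameter is
$$\theta^-=\big(Ja(-z)J,\;JM(-z)J\big),\qquad J=\operatorname{diag}\big((-1)^{\tau_i}\big).$$

### 2.2 The Stacked Representation

Stacking the observations over cycles of length $Q$ gives a stationary process. Its autocovariances are the coefficients of $z^h$ in $w_i(z)f_{ij}(z)w_j(1/z)$ for
$$h\in D_{ij}:=d_{ij}+q_{ij}\mathbb Z.$$

Let $\Lambda=(\lambda_1,\dots,\lambda_K)$ be distinct points with $0<|\lambda_k|<1$, and put $\chi(z)=\prod_k(1-\lambda_kz)$. Define the complex vector space
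$$V(\Lambda)=\Big\{\frac{P(z)}{\chi(z)\chi(1/z)}:\ P\text{ a Laurent polynomial of degree at most }K-p+m\Big\}.$$
If $\theta$ has roots $\Lambda$, Cramer's rule shows that every $f_{ij}$ lies in $V(\Lambda)$.

Fix a pair $(i,j)$. For $u\in V(\Lambda)$, expand
$$F(z):=\frac{u(z)}{(1-z)^{\kappa_i}(1-1/z)^{\kappa_j}}=\sum_hG(h)z^h,\qquad \max_k|\lambda_k|<|z|<1.$$

**Lemma 1.** *There are numbers $\alpha_k,\beta_k$ and a polynomial $\psi$ of degree less than $\kappa_i+\kappa_j$ (zero if $\kappa_i+\kappa_j=0$) such that*
$$G(h)=\sum_k\alpha_k\lambda_k^h+\psi(h)\quad(h>-r_i),\qquad G(h)=\sum_k\beta_k\lambda_k^{-h}\quad(h<r_j).\tag{2.2}$$
*In particular,*
$$E(h):=\sum_k\alpha_k\lambda_k^h-\sum_k\beta_k\lambda_k^{-h}+\psi(h)=0\qquad(-r_i<h<r_j).\tag{2.3}$$
*The map $u\mapsto\big(\alpha,\beta,\psi,(G(h))_{r_j\le h\le-r_i}\big)$ is a linear bijection from $V(\Lambda)$ onto the tuples satisfying (2.3).*

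We call (2.3) the *overlap equations*. They play the part of the equality restrictions in Linton, Tang and Wu (2022). When the two ranges in (2.2) leave a gap, the values of $G$ in the gap are free parameters.

Say that $u$ and $\tilde u$ *agree* if their products with $w_i(z)w_j(1/z)$ have the same coefficients on $D_{ij}$.

**Lemma 2.** *Suppose that the $\lambda_k^Q$ are distinct, and let $\tilde\lambda_k=\omega_k\lambda_k$ with $\omega_k^g=1$. Then $u\in V(\Lambda)$ and $\tilde u\in V(\tilde\Lambda)$ agree if and only if*
$$\tilde\alpha_k=\omega_k^{-d_{ij}}\alpha_k,\qquad\tilde\beta_k=\omega_k^{d_{ij}}\beta_k,\qquad\tilde\psi=\psi,\tag{2.4}$$
*and $\tilde G(h)=G(h)$ for all $h\in D_{ij}\cap[r_j,-r_i]$.*

Identification can therefore fail in two ways. A free value may be unobserved, or the roots may be rotated without violating the overlap equations.

## 3 Identification Theories

### 3.1 The Vector ARMA Model

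The next condition says that all free values are observed.

**Assumption 3.** (i) $r_i\ge0$ whenever $q_i>1$. (ii) $q_{ij}$ divides $d_{ij}$ whenever $r_i=r_j=0$.

Rotations are governed by the integer
$$g^*=\begin{cases}1,&\text{if }\max_ir_i\ge2,\\ \gcd\big(g,\ \{d_{ij}:r_i=r_j=1\}\big),&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold.*

*(i) If Assumption 3 fails, every $\theta\in\Theta$ lies on a line segment of equivalent parameters with different spectra.*

*(ii) If Assumption 3 holds and $g^*=1$, the identified set of a generic $\theta$ is $\{\theta,\theta^-\}$ when all series are stocks and $g$ is even. It is $\{\theta\}$ otherwise.*

*(iii) If Assumption 3 holds and $g^*>1$, the identified set of a generic $\theta$ has at most $g^{K}$ points. If $K\ge2$, every $\theta$ in some non-empty open set has an equivalent parameter other than $\theta$ and $\theta^-$.*

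Thus, for $np\ge2$, Assumption 3 and $g^*=1$ are together necessary and sufficient for generic identification up to the unavoidable sign. A series observed in every period is just one way to obtain $g^*=1$. Coprime periods, suitable offsets, or a single $r_i\ge2$ serve equally well. Taking $m=0$ gives the following.

**Corollary 1.** *A VAR$(p)$ is generically identified under every scheme in Assumption 2 if $p\ge2$ or if some $\kappa_i\ge1$. A VAR$(1)$ with $n\ge2$ and only stocks is generically identified if and only if the $q_i$ and $d_{ij}$ have greatest common divisor one. Both statements are up to $\theta^-$ when all series are stocks and $g$ is even.*

### 3.2 The Scalar Autoregression

Let $n=1$ and $m=0$, write $q$ for the period, and write $v=M$ for the innovation variance. Mlikota (2026) assumes a stationary Gaussian process whose roots are non-zero and have distinct $q$th powers. For every such $\theta$ he conjectures the following.

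- *Conjecture 1 (stocks).* The identified set is $\{\theta\}$ for odd $q$ and $\{\theta,\theta^-\}$ for even $q$.
- *Conjecture 2 (flows).* The identified set is $\{\theta\}$.

Both imply that $v$ is identified.

**Corollary 2.** *For every $p$ and $q$, Conjectures 1 and 2 hold for generic $\theta$.*

This is Theorem 1(ii), except for a stock with $p=1$. In that case the data determine $\lambda_1^q$ and $v/(1-\lambda_1^2)$, and the claim is immediate. The word "generic" cannot be removed.

**Theorem 2.** *Let $q$ be a multiple of three. Let $p=4$ for a flow, or $p=5$ for a stock. There is a continuum of parameters $\theta$ satisfying Mlikota's assumptions, each having an equivalent parameter $\tilde\theta$ whose roots differ from those of $\theta$ and $\theta^-$ and whose innovation variance differs from $v$. Hence Conjectures 1 and 2 are false, and so is the conjectured identification of $v$.*

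By Corollary 2 these parameters form a null set, so a numerical search over randomly chosen parameters will not find them. We do not describe the whole exceptional set.

### 3.3 Continuous Time

Let $x(t)$ be stationary with
$$\mathbb E[x(t)x(0)^\intercal]=\frac1{2\pi\mathrm i}\int_{\mathrm i\mathbb R}e^{st}f(s)\,ds,\qquad f(s)=a(s)^{-1}M(s)\,a(-s)^{-\intercal}.$$
Here $a$ is a real monic matrix polynomial of degree $p$, and $\det a(s)=\prod_k(s-\lambda_k)$ with $\operatorname{Re}\lambda_k<0$. The real matrix polynomial $M(s)=M(-s)^\intercal$ has degree $2m<2p$, and $(1+|s|^2)^{-m}M(s)$ is uniformly positive definite on $\mathrm i\mathbb R$. Series $i$ is integrated $\kappa_i$ times over the preceding unit interval and recorded on $\tau_i+\mathbb Z$, where $\tau_i$ is real.

**Theorem 3.** *Let $np\ge2$. Lebesgue-almost every $(a,M)$ is identified if at least one of the following holds:*

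*(i) $p-m\ge2$;*

*(ii) some $\kappa_i\ge1$;*

*(iii) some $\tau_i-\tau_j$ is irrational.*

*If none holds, identification fails on a non-empty open set.*

The model of Phillips (1973) has $p-m=1$ and simultaneous stocks, so it lies in the one regime where aliasing has positive measure. A single flow, or a second-order autoregression, confines aliasing to a null set.

## 4 Numerical Illustration

The proof of Theorem 2 reduces the counterexample to the five equations (S.4). For a flow, one solution is approximately
$$(c_1,d_1,c_2,d_2,y_0,y)=(0.004207,\ 0.203513,\ -0.040727,\ 0.109584,\ -1.6907,\ 17.123).$$
It gives the two monthly models $x_t=\sum_{l=1}^4\phi_lx_{t-l}+\varepsilon_t$ in Table 2.

| | $\phi_1$ | $\phi_2$ | $\phi_3$ | $\phi_4$ | $v$ |
|---|---|---|---|---|---|
| $\theta$ | $-0.382694$ | $0.113832$ | $0.013701$ | $-0.015341$ | $1$ |
| $\tilde\theta$ | $0.341293$ | $-0.288345$ | $0.036614$ | $-0.015341$ | $0.530962$ |

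*Table 2: Two AR(4) models with the same quarterly sums (rounded).*

In both models the quarterly sums have autocovariances $2.2626$, $-0.2372$ and $0.0382$ at lags zero, one and two. The first monthly autocorrelations are about $-0.43$ and $0.26$. The proof does not rely on these figures.

## 5 Application to Time Zones

Divide the day into three sub-periods ending at the Asian, European and American closes, and let sub-period returns follow a vector ARMA$(p,m)$ model. Daily close-to-close returns are then flows with $q_i=3$ and three different offsets, so $r_i=p-m+1$.

By Theorem 1, the sub-period model is generically point identified exactly when $m\le p$. If all markets closed together, the condition would be $m\le p-1$. At $m=p$, therefore, it is the non-synchronous closing times that identify the model. At $m=p+1$ they work in the other direction, and turn a finite identified set into a continuum.

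These statements concern the unrestricted model. A restricted submodel, such as a factor model, may lie inside the exceptional set and needs its own check.

## Supplement: Proofs

### S.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We have $G(h)=(2\pi\mathrm i)^{-1}\oint F(z)z^{-h-1}dz$ over a circle in the annulus. The function $F$ is $O(|z|^{-r_i})$ at infinity and $O(|z|^{r_j})$ at zero. Its remaining poles have order at most one at $\lambda_k^{\pm1}$ and at most $\kappa_i+\kappa_j$ at $1$.

For $h>-r_i$, push the contour to infinity. For $h<r_j$, shrink it to zero. This gives (2.2), with $\psi$ coming from the pole at $1$ and
$$\alpha_k=-\lambda_k\operatorname{Res}_{1/\lambda_k}F,\qquad\beta_k=\lambda_k^{-1}\operatorname{Res}_{\lambda_k}F.\tag{S.1}$$

The tuple determines every $G(h)$, so the map is injective. The functions of the form $E$ are the solutions of a linear recurrence of order $2K+\kappa_i+\kappa_j$ with non-zero characteristic roots. If $r_i+r_j\ge1$, the $r_i+r_j-1$ equations (2.3) concern consecutive integers and are fewer than that order, so they are independent. If $r_i+r_j\le0$, there are no equations and $1-r_i-r_j$ free values. In both cases the tuples form a space of dimension
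$$2K+\kappa_i+\kappa_j+1-r_i-r_j=2(K-p+m)+1=\dim V(\Lambda).\qquad\square$$

Note from (S.1) that $\beta=\alpha$ if $i=j$ and $u(z)=u(1/z)$.

*Proof of Lemma 2.* We have
$$w_i(z)w_j(1/z)u(z)=(1-z^{q_i})^{\kappa_i}(1-z^{-q_j})^{\kappa_j}F(z).$$
The multiplier is a Laurent polynomial in $z^{q_{ij}}$ whose zeros lie on the unit circle. So $u$ and $\tilde u$ agree exactly when $G-\tilde G$ solves the corresponding homogeneous recurrence on $D_{ij}$. This difference tends to zero as $h\to-\infty$, which no non-zero solution does. Hence agreement is equivalent to $G=\tilde G$ on $D_{ij}$.

On $D_{ij}$ we have $\tilde\lambda_k^h=\omega_k^{d_{ij}}\lambda_k^h$. The $\lambda_k^Q$ are distinct and differ from one, so equality of the two tails forces (2.4). Conversely, (2.2) and (2.4) give $G=\tilde G$ on $D_{ij}$ outside $[r_j,-r_i]$. $\square$

### S.2 Auxiliary Lemmas

For distinct non-zero $\lambda_k$ and vectors $\xi_k\in\mathbb C^n$, let $U(\Lambda,\xi)$ be the $K\times K$ matrix whose $k$th column stacks $\lambda_k^{-1}\xi_k,\dots,\lambda_k^{-p}\xi_k$. Put $R_k=-\lambda_k\operatorname{Res}_{1/\lambda_k}f$. By (S.1), the coefficient $\alpha_k$ of $f_{ij}$ is
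$$\alpha_k=R_{k,ij}\,(1-1/\lambda_k)^{-\kappa_i}(1-\lambda_k)^{-\kappa_j}.\tag{S.2}$$
Part (a) below is the standard description of a matrix polynomial by its eigenpairs (Gohberg, Lancaster and Rodman, 1982).

**Lemma S.1.** *(a) If $U$ is invertible, exactly one $a$ satisfies $a(1/\lambda_k)\xi_k=0$ for all $k$. It is rational in $(\Lambda,\xi)$ and has $\det a=\chi$. Every $a$ with $\det a=\chi$ arises in this way.*

*(b) If $\theta\in\Theta$ has distinct non-zero roots, the columns of $R_k$ are multiples of $\xi_k$. If no $R_k$ vanishes, $\Lambda$ and $f$ determine $\theta$.*

*(c) Let $|\lambda_k|<1$ and let $a$ be as in (a). Let $f(z)=f(1/z)^\intercal$ have entries in $V(\Lambda)$, and let the columns of each $R_k$ be multiples of $\xi_k$. Then $M(z)=a(z)f(z)a(1/z)^\intercal$ is a Laurent polynomial of degree at most $m$.*

*Proof.* (a) The equations read $(A_1,\dots,A_p)U=(\xi_1,\dots,\xi_K)$. The polynomial $\det a$ has degree at most $K$, equals one at zero and vanishes at each $1/\lambda_k$, so it is $\chi$. Conversely, let $\det a=\chi$ and let $\xi_k$ span the one-dimensional kernel of $a(1/\lambda_k)$. The columns of $U$ are then eigenvectors of the companion matrix for distinct eigenvalues, so they are independent.

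(b) The product $a(z)f(z)$ is regular at $1/\lambda_k$, so $a(1/\lambda_k)R_k=0$. A non-zero $R_k$ determines $\xi_k$ up to scale. Then (a) gives $a$, and (2.1) gives $M$.

(c) The poles at $1/\lambda_k$ cancel, and $M(z)=O(|z|^m)$ at infinity. The identity $M(z)=M(1/z)^\intercal$ deals with the points $\lambda_k$ and $0$. $\square$

**Lemma S.2.** *Let $\Phi(\theta,\Lambda)$ be polynomial in $\theta$ and rational in $\Lambda$, with denominator a product of factors $\lambda_k$, $1-\lambda_k$, $\lambda_k-\lambda_l$ and $1-\lambda_k\lambda_l$. Suppose that $\Phi\ne0$ at one complex point $(\theta,\Lambda)$ where $\det a=\chi$ and no such factor vanishes. Then, for generic $\theta\in\Theta$, $\Phi\ne0$ for every ordering of the roots of $\theta$.*

*Proof.* Multiply the numerator of $\Phi$ by all the listed factors, and take the product over all orderings of $\Lambda$. The result is symmetric in $\Lambda$. When $\det a=\chi$, it is therefore a polynomial $\mathcal P(\theta)$.

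By Lemma S.1(a), the pairs $(\theta,\Lambda)$ with distinct non-zero roots are parametrized rationally by $(\Lambda,\xi,M)$ in a Zariski-open subset of an affine space. On this space each factor of $\mathcal P$ is a non-zero rational function, by the hypothesis and relabelling. So their product is non-zero. A non-zero polynomial does not vanish identically on real parameters. $\square$

The points required by Lemma S.2 will come from two families. For a set $\mathcal J$ of indices, let $\chi_{\mathcal J}(z)=\prod_{k\in\mathcal J}(1-\lambda_kz)$. Let $N$ be a scalar Laurent polynomial of degree at most $m$. Positivity of $M$ is not needed here.

**(T1)** If $|\mathcal J|=p$ and $N(z)=N(1/z)$, all entries of $f$ can be made equal to $N(z)/\big(\chi_{\mathcal J}(z)\chi_{\mathcal J}(1/z)\big)$.

To see this, take a diagonal $a_0$ with first entry $\chi_{\mathcal J}$ and determinant $\chi$. Take an invertible $T$ whose first column is $\mathbf 1=(1,\dots,1)^\intercal$. Set $a=Ta_0T^{-1}$ and $M=N\mathbf 1\mathbf 1^\intercal$.

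**(T2)** If $i\ne j$ and $\mathcal J,\mathcal J'$ are disjoint sets of size $p$, then $f_{ij}$ can be made equal to $N(z)/\big(\chi_{\mathcal J}(z)\chi_{\mathcal J'}(1/z)\big)$.

Here take a diagonal $a$ with entries $\chi_{\mathcal J}$ and $\chi_{\mathcal J'}$ in positions $i$ and $j$, and set $M=N(z)e_ie_j^\intercal+N(1/z)e_je_i^\intercal$.

### S.3 Proof of Theorem 1

**Step 1: part (i).** If Assumption 3(i) fails for $i$, take $j=i$ and $h_0=1$. If Assumption 3(ii) fails for $(i,j)$, take $h_0=0$. In both cases $r_j\le h_0\le-r_i$ and $\pm h_0\notin D_{ij}$. Put
$$u(z)=z^{h_0}(1-z)^{\kappa_i}(1-1/z)^{\kappa_j},\qquad W(z)=u(z)e_ie_j^\intercal+u(1/z)e_je_i^\intercal\neq0.$$
Then $W$ has degree at most $m-p$. For small real $\eta$, replacing $M$ by $M+\eta\,a(z)W(z)a(1/z)^\intercal$ therefore stays in $\Theta$, and it adds $\eta W$ to $f$. All exponents of $w_i(z)w_j(1/z)u(z)$ are congruent to $h_0$ modulo $q_{ij}$. So no observed covariance changes.

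From now on Assumption 3 holds. It gives $\mathbb Z\cap[r_j,-r_i]\subset D_{ij}$ for all pairs. Indeed, if $q_{ij}>1$ then $r_i,r_j\ge0$, and the interval is empty unless $r_i=r_j=0$. Lemmas 1 and 2 with all $\omega_k=1$ now yield:

**(U)** If the $\lambda_k^Q$ are distinct, two elements of $V(\Lambda)$ that agree are equal.

**Step 2: reduction to rotations.** For generic $\theta$, the roots are non-zero, their $Q$th powers are distinct, and all $R_{k,ii}\ne0$. This follows from Lemma S.2 and (T1) with $N=1$. Fix such a $\theta$, and let $\tilde\theta\in\Theta$ be any equivalent parameter.

For large $h\in q_i\mathbb Z$, the observed autocovariance of series $i$ is
$$\sum_kR_{k,ii}\,w_i(1/\lambda_k)\,w_i(\lambda_k)\,\lambda_k^h,$$
and all $K$ coefficients are non-zero. Under $\tilde\theta$ it is an exponential polynomial whose bases are among the $K$ roots of $\tilde\theta$. Comparing the two on $Q\mathbb Z$ shows that, after relabelling, $\tilde\lambda_k=\omega_k\lambda_k$ with $\omega_k^Q=1$, and that the coefficients coincide. Comparing them on $q_i+Q\mathbb Z$ gives $\omega_k^{q_i}=1$. Hence $\omega_k^g=1$.

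By (U) and Lemma S.1(b), each vector $\omega=(\omega_k)$ corresponds to at most one $\tilde\theta$. This gives the bound $g^K$. The vector $\omega\equiv1$ corresponds to $\theta$. When all series are stocks and $g$ is even, $\omega\equiv-1$ corresponds to $\theta^-\ne\theta$.

**Step 3: part (ii).** If $g=1$, Step 2 suffices. Otherwise we attach to each remaining $\omega$ a function $\Phi$ that vanishes whenever $\omega$ occurs, and show that it satisfies the hypothesis of Lemma S.2. There are finitely many $\omega$, so this proves (ii).

*Case A: $\max_ir_i\ge2$.* Choose $i$ with the largest $\kappa_i=:\kappa$, and consider the pair $(i,i)$. The overlap equation at $h=1$ holds for both parameters. Subtracting, and using (2.4) and $\beta=\alpha$, gives
$$\Phi:=\sum_k\alpha_k\big[(\lambda_k-\lambda_k^{-1})-(\tilde\lambda_k-\tilde\lambda_k^{-1})\big]=0.$$

Evaluate $\Phi$ on (T1) with $N=1$. Put $s_k=\lambda_k+\lambda_k^{-1}$. Since $(1-\lambda_l/\lambda_k)(1-\lambda_l\lambda_k)=\lambda_l(s_l-s_k)$, we obtain
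$$\Phi\prod_{l\in\mathcal J}\lambda_l=\sum_{k\in\mathcal J}\frac{H_{\omega_k}(\lambda_k)}{(2-s_k)^\kappa\prod_{l\in\mathcal J\setminus\{k\}}(s_l-s_k)},\qquad H_\zeta(\lambda)=\frac{\zeta^{-1}-\zeta\lambda^2}{1-\lambda^2}-1.\tag{S.3}$$
The function $H_\zeta$ determines $\zeta$. Moreover $H_1=0$, $H_{-1}=-2$ and $H_\zeta(1/\lambda)=H_{1/\zeta}(\lambda)$.

Suppose that (S.3) vanishes identically in $\Lambda$ for every $\mathcal J$. If $p=1$, then $\omega\equiv1$. If $p\ge2$, take any $k\neq l$, choose $\mathcal J$ containing both, and multiply (S.3) by $s_l-s_k$. Setting $\lambda_l=\lambda_k$ gives $\omega_k=\omega_l$. Setting $\lambda_l=1/\lambda_k$ gives $\omega_k=1/\omega_l$. Hence $\omega\equiv1$ or $\omega\equiv-1$.

For $\omega\equiv-1$, (S.3) is a non-zero multiple of the divided difference of $(2-s)^{-\kappa}$ at the points $s_k$, $k\in\mathcal J$. If $\kappa\ge1$, it is not identically zero, because its confluent value is a non-zero multiple of a derivative of $(2-s)^{-\kappa}$. So $\omega\equiv-1$ survives only if all series are stocks.

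*Case B: $\max_ir_i\le1$.* Take $i\ne j$ with $r_i=r_j=1$, and write $d=d_{ij}$. Subtracting the overlap equations at $h=0$ gives
$$\Phi:=\sum_k\alpha_k(\omega_k^{-d}-1)-\sum_k\beta_k(\omega_k^d-1)=0.$$

Suppose first that $m\ge p$. By (T2) we may take $f_{ij}=1/(1-\lambda_kz)$. Only $\alpha_k$ is then non-zero, so $\Phi\ne0$ unless $\omega_k^d=1$. The integers $g$ and $d_{ij}$, over all such pairs, have greatest common divisor $g^*=1$. Thus only $\omega\equiv1$ survives.

Otherwise $m=p-1$, all series are stocks, and every $r_i=1$. Using (T2) for $k\ne l$ and (T1) for $k=l$, we may take
$$f_{ij}=\frac1{(1-\lambda_kz)(1-\lambda_l/z)},\qquad\text{for which}\qquad\Phi=\frac{\omega_k^{-d}-\omega_l^d}{1-\lambda_k\lambda_l}.$$
A surviving $\omega$ thus has $(\omega_k\omega_l)^{d_{ij}}=1$ for all $i,j,k,l$. Since $g^*=1$, this gives $\omega_k\omega_l=1$ for all $k,l$. So $\omega\equiv1$ or $\omega\equiv-1$.

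**Step 4: part (iii).** Now $g^*>1$, so $g>1$ and every $r_i$ is $0$ or $1$. Choose a conjugation-invariant $\Lambda$ in the punctured unit disc with distinct $Q$th powers, and a vector $\omega$, as follows.

- If $g^*\ge3$, let $\lambda_2=\bar\lambda_1$, $\omega_1=\bar\omega_2=e^{2\pi\mathrm i/g^*}$, and let the other $\omega_k$ equal one.
- If $g^*=2$, let all roots be real and $\omega=(-1,1,\dots,1)$.

Then $\tilde\Lambda=(\omega_k\lambda_k)$ is conjugation-invariant and differs, as a set, from $\pm\Lambda$. Put
$$\tilde\xi_k=\operatorname{diag}_i\Big(\omega_k^{-\tau_i}\Big[\frac{1-1/\tilde\lambda_k}{1-1/\lambda_k}\Big]^{\kappa_i}\Big)\,\xi_k.$$

The determinants of $U(\Lambda,\xi)$ and $U(\tilde\Lambda,\tilde\xi)$ are non-zero polynomials in $\xi$. Indeed, if each coordinate vector is used $p$ times, they factor into Vandermonde determinants up to non-zero constants. Call $\xi$ *compatible* if conjugate roots carry conjugate vectors. The compatible $\xi$ form a real form of $\mathbb C^{nK}$, so one of them makes both determinants non-zero. Let $a^0$ be the real polynomial it defines by Lemma S.1(a).

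Consider $\theta\in\Theta$ with $a$ near $a^0$, and choose its roots and compatible kernel vectors continuously. The only overlap equations are at $h=0$, for pairs with $r_i=r_j=1$. For those pairs $\omega_k^{d_{ij}}=1$, so (2.4) preserves them. Lemmas 1 and 2 therefore give $\tilde f_{ij}\in V(\tilde\Lambda)$ agreeing with $f_{ij}$, and $\tilde f$ depends continuously on $\theta$.

By (U), $\tilde f$ has real coefficients and satisfies $\tilde f(z)=\tilde f(1/z)^\intercal$. By (2.4) and (S.2), the columns of $\tilde R_k$ are multiples of $\tilde\xi_k$. Lemma S.1 then gives a real $\tilde\theta=(\tilde a,\tilde M)$ with roots $\tilde\Lambda$ and generating function $\tilde f$. It lies in $\Theta$ when $\tilde f$ is positive definite on the unit circle, which is an open condition on $\theta$. It remains to find one $\theta$ that meets this condition.

If $m\ge p$, take $M=a^0(z)a^0(1/z)^\intercal$. Then $f=I$, and $\tilde f=I$ by (U).

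If $m=p-1$, all series are stocks and $g^*$ divides every $d_{ij}$. Take
$$f(z)=\sum_k\xi_k\xi_k^*\,\frac{1-|\lambda_k|^2}{(1-\lambda_kz)(1-\bar\lambda_k/z)}.$$
This function is real, satisfies $f(z)=f(1/z)^\intercal$, has entries in $V(\Lambda)$, and has $R_k=\xi_k\xi_k^*$. By Lemma S.1(c) it comes from a parameter with $a=a^0$. By (2.4), $\tilde f$ is the same sum with $\tilde\lambda_k$ in place of $\lambda_k$. Both are positive definite on the circle, because the $\xi_k$ span $\mathbb C^n$. $\square$

### S.4 Proof of Theorem 2

In both cases $r_1=5$, and $V(\Lambda)$ is spanned by $1/(\chi(z)\chi(1/z))$. We construct two sets of roots that satisfy the overlap equations, for $|h|\le4$, with the same coefficients.

For a flow let $t=2$. For a stock fix $\lambda_0\in(0,1)$ and let $t=\lambda_0+1/\lambda_0$. Define $\sigma_h$ by $\sigma_0=0$, $\sigma_1=1$ and $\sigma_{h+1}+\sigma_{h-1}=t\sigma_h$. Thus $\sigma_h=h$ for a flow, and $\sigma_h$ is a multiple of $\lambda_0^{-h}-\lambda_0^h$ for a stock.

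**Step 1: an auxiliary sequence.** For real $y_0$ and $y$, set
$$S_0=\mathrm iy_0,\quad S_1=2\sigma_1,\quad S_2=2\sigma_2,\quad S_3=-\sigma_3+\mathrm iy,\quad S_4=2\sigma_4,\qquad S_{-h}=-\bar S_h,$$
where $\sigma_2=t$, $\sigma_3=t^2-1$ and $\sigma_4=t^3-2t$.

We seek $B(z)=\sum_{j=-2}^2B_jz^j$, with $B_0=1$ and $B_j=\bar B_{-j}=c_j+\mathrm id_j$ for $j=1,2$, such that $\sum_jB_jS_{h+j}=0$ for $|h|\le2$. The equations at $h$ and $-h$ are equivalent by conjugation. Those at $h=0,1,2$ read
$$\begin{aligned}
y_0+4d_1+4td_2&=0,\\
2+2tc_1-(1+t^2)c_2+y_0d_1-yd_2&=0,\\
2td_1+(3-t^2)d_2+y_0c_1+yc_2&=0,\\
2t+(3-t^2)c_1+2\sigma_4c_2+y_0d_2-yd_1&=0,\\
-(1+t^2)d_1+2\sigma_4d_2+y_0c_2+yc_1&=0.
\end{aligned}\tag{S.4}$$

Substitute $y=1/\epsilon$, $y_0=\epsilon Y$, $d_j=\epsilon X_j$ and $c_j=\epsilon^2C_j$. Divide the first, third and fifth equations by $\epsilon$. The system becomes polynomial in $\epsilon^2$, and at $\epsilon=0$ it is
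$$X_2=2,\quad X_1=2t,\quad Y=-4X_1-4tX_2,\quad C_2=-2tX_1-(3-t^2)X_2,\quad C_1=(1+t^2)X_1-2\sigma_4X_2.$$
This linear system is triangular and non-singular. By the implicit function theorem, (S.4) has a real solution for all small $\epsilon>0$, with
$$B_1=2\mathrm it\epsilon+O(\epsilon^2),\qquad B_2=2\mathrm i\epsilon-(2t^2+6)\epsilon^2+O(\epsilon^3).\tag{S.5}$$

**Step 2: the roots.** Substituting $z=\sqrt\epsilon\,z'$ in $z^2B(z)$ shows that $B$ has two simple zeros
$$\nu_{1,2}=\pm(1+\mathrm i)\sqrt\epsilon\,\Big(1\pm\tfrac t2(1+\mathrm i)\sqrt\epsilon+O(\epsilon)\Big).$$
Its other two zeros are $1/\bar\nu_1$ and $1/\bar\nu_2$.

For small $\epsilon$, the moduli of $\nu_1$ and $\nu_2$ differ. Their arguments are congruent to $\pi/4\pm\frac t2\sqrt\epsilon+O(\epsilon)$ modulo $\pi$, so neither $\nu_k^{2q}$ is real. With $\omega=e^{2\pi\mathrm i/3}$, define
$$\Lambda^\pm=\{\omega^{\pm1}\nu_1,\ \omega^{\pm1}\nu_2,\ \omega^{\mp1}\bar\nu_1,\ \omega^{\mp1}\bar\nu_2\},$$
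and adjoin $\lambda_0$ for a stock.

Both sets are conjugation-invariant and lie in the punctured unit disc. Each has distinct $2q$th powers, and hence distinct $q$th powers. They differ by cube roots of unity that are not all one, so $\Lambda^-\ne\pm\Lambda^+$.

**Step 3: equivalence.** Extend $S_h$ to all integers by the recurrence. The symmetry $S_{-h}=-\bar S_h$ persists, and $S_h$ is a linear combination of the $h$th powers of the zeros of $B$. Define
$$E^\pm(h)=\omega^{\pm h}S_h-\omega^{\mp h}S_{-h}+2\sigma_h=2\operatorname{Re}(\omega^{\pm h}S_h)+2\sigma_h.$$
These functions have the form of $E$ in (2.3) for $\Lambda^\pm$, with the same non-zero tuple $(\alpha,\beta,\psi)$. They are odd in $h$. They vanish at $h=1,2,4$, because $S_h=2\sigma_h$ and $\operatorname{Re}\omega^{\pm h}=-\frac12$ there. They vanish at $h=3$, because $\operatorname{Re}S_3=-\sigma_3$.

Lemma 1 now gives non-zero constants $v^\pm$ such that
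$$u^\pm=\frac{v^\pm}{\chi^\pm(z)\chi^\pm(1/z)}$$
have these tuples. Since three divides $q$, Lemma 2 shows that $u^+$ and $u^-$ agree. The observed coefficient at lag zero is $v^\pm$ times a positive number, so $v^-/v^+>0$. Dividing by $v^+$ gives two equivalent points of $\Theta$, with variances $1$ and $v^-/v^+$.

**Step 4: the variances.** At $h=5$ the first formula in (2.2) holds, while the second omits the residue at zero. Hence
$$E^\pm(5)=\lim_{z\to0}z^{-5}F^\pm(z)=-v^\pm\Big/\prod_{\lambda\in\Lambda^\pm}\lambda.$$
The two products are equal, and $E^+(5)-E^-(5)=2\sqrt3\operatorname{Im}S_5$.

The recurrence at $h=3$ gives $B_2S_5=-(\mathrm i/\epsilon+1-t^2)+O(\epsilon)$. With (S.5),
$$S_5=-\frac{1-4\mathrm i\epsilon+O(\epsilon^2)}{2\epsilon^2}.$$
So $\operatorname{Im}S_5\ne0$ for small $\epsilon$, and $v^+\ne v^-$. Varying $\epsilon$ gives a continuum of examples. $\square$

### S.5 Proof of Theorem 3

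**Step 1: the lemmas in continuous time.** Let $\chi(s)=\prod_k(s-\lambda_k)$. Let $V(\Lambda)$ consist of the functions $P(s)/(\chi(s)\chi(-s))$ with $\deg P\le2(K-p+m)$. For $u\in V(\Lambda)$ and small $\eta>0$, put
$$F(s)=\frac{u(s)}{s^{\kappa_i}(-s)^{\kappa_j}},\qquad G(t)=\frac1{2\pi\mathrm i}\int_{\eta+\mathrm i\mathbb R}e^{st}F(s)\,ds.$$

We have $F=O(|s|^{-r_i-r_j})$ with $r_i+r_j\ge2$. Closing the contour gives
$$G(t)=\sum_k\alpha_ke^{\lambda_kt}+\psi(t)\quad(t\ge0),\qquad G(t)=\sum_k\beta_ke^{-\lambda_kt}\quad(t\le0).$$
Let $E$ be the difference of these two expressions. Then $E^{(l)}(0)$ is the sum of all residues of $s^lF$, so the overlap equations are
$$E^{(l)}(0)=0,\qquad0\le l\le r_i+r_j-2.$$
There are no free values, and the dimension count of Lemma 1 again gives a bijection.

The observed covariances are obtained from $G$ on $d_{ij}+\mathbb Z$ by $\kappa_i+\kappa_j$ unit differences. Suppose that the $e^{\lambda_k}$ are distinct and that $\tilde\lambda_k=\lambda_k+\mathrm i\nu_k$ with $\nu_k\in2\pi\mathbb Z$. The proof of Lemma 2 shows that agreement is equivalent to
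$$\tilde\alpha_k=e^{-\mathrm i\nu_kd_{ij}}\alpha_k,\qquad\tilde\beta_k=e^{\mathrm i\nu_kd_{ij}}\beta_k,\qquad\tilde\psi=\psi.$$

Lemma S.1 holds with the equations $a(\lambda_k)\xi_k=0$, with $U$ stacking $\xi_k,\dots,\lambda_k^{p-1}\xi_k$, and with the bound $M=O(|s|^{2m})$. Lemma S.2 holds with denominators $\lambda_k$ and $\lambda_k\pm\lambda_l$. Family (T1) holds with $-s$ in place of $1/z$ and with $N$ even of degree at most $2m$. The proofs are unchanged.

**Step 2: identification.** Outside a countable union of proper algebraic sets, the $e^{\lambda_k}$ are distinct and all diagonal residues are non-zero. As in Step 2 of Section S.3, any equivalent parameter then has roots $\lambda_k+\mathrm i\nu_k$ with $\nu\in(2\pi\mathbb Z)^K$, and $\nu=0$ gives $\theta$. There are countably many $\nu$, so it suffices to exclude each $\nu\ne0$ generically.

Under (i) or (ii), some $r_i\ge2$. Subtracting the equations $E'(0)=0$ for the pair $(i,i)$ gives $\sum_k\alpha_k\nu_k=0$. On (T1) with $N=1$, this sum is a non-zero multiple of
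$$\sum_{k\in\mathcal J}\frac{\nu_k}{\lambda_k^{2\kappa_i+1}\prod_{l\in\mathcal J\setminus\{k\}}(\lambda_l^2-\lambda_k^2)}.$$
Suppose that it vanishes identically for every $\mathcal J$. If $p=1$, then $\nu=0$. If $p\ge2$, the poles at $\lambda_l=\lambda_k$ and $\lambda_l=-\lambda_k$ give $\nu_l=\nu_k$ and $\nu_l=-\nu_k$, so again $\nu=0$. Lemma S.2 excludes every $\nu\neq0$.

If only (iii) holds, then $m=p-1$ and all series are stocks. Let $d=d_{ij}$ be irrational. By (T1) we may take $f_{ij}=1/(\lambda_k^2-s^2)$, for which $\alpha_k=\beta_k\ne0$ and the other coefficients vanish. The overlap equation for the alias becomes $e^{-\mathrm i\nu_kd}=e^{\mathrm i\nu_kd}$, which forces $\nu_k=0$. Lemma S.2 applies again.

**Step 3: aliasing.** Suppose that none of (i)–(iii) holds, and let $\ell$ be a common denominator of the $d_{ij}$. Choose a conjugation-invariant $\Lambda$ with distinct $e^{\lambda_k}$ and one non-real pair. Shift that pair by $\pm2\pi\mathrm i\ell$. The coefficients $\alpha$ and $\beta$ are unchanged, so the only overlap equation, $\sum_k\alpha_k=\sum_k\beta_k$, is preserved.

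Choose compatible $\xi_k$ making both matrices $U$ invertible, and put $\tilde\xi=\xi$. As in Step 4 of Section S.3, every nearby $\theta$ has a real alias $\tilde\theta\ne\theta$ depending continuously on it, and only positivity has to be checked. It holds for
$$f(s)=\sum_k\xi_k\xi_k^*\,\frac{-2\operatorname{Re}\lambda_k}{(s-\lambda_k)(-s-\bar\lambda_k)},$$
whose alias is the same sum with the shifted roots. After multiplication by $1+|s|^2$, both sums are uniformly positive definite on $\mathrm i\mathbb R$. Positivity therefore holds on an open set. $\square$

## References

Amemiya, T. and R. Y. Wu (1972). The effect of aggregation on prediction in the autoregressive model. *Journal of the American Statistical Association* 67, 628–632.

Anderson, B. D. O., M. Deistler, E. Felsenstein, B. Funovits, L. Koelbl and M. Zamani (2016). Multivariate AR systems and mixed frequency data: G-identifiability and estimation. *Econometric Theory* 32, 793–826.

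Blevins, J. R. (2017). Identifying restrictions for finite parameter continuous time models with discrete time data. *Econometric Theory* 33, 739–754.

Deistler, M., L. Koelbl and B. D. O. Anderson (2017). Non-identifiability of VMA and VARMA systems in the mixed frequency case. *Econometrics and Statistics* 4, 31–38.

Gersing, P., L. Sögner and M. Deistler (2022). Retrieval from mixed sampling frequency: Generic identifiability in the unit root VAR. arXiv:2204.05952.

Gohberg, I., P. Lancaster and L. Rodman (1982). *Matrix Polynomials*. Academic Press.

Gong, M., K. Zhang, B. Schölkopf, D. Tao and P. Geiger (2015). Discovering temporal causal relations from subsampled data. *Proceedings of the 32nd International Conference on Machine Learning*.

Hansen, L. P. and T. J. Sargent (1983). The dimensionality of the aliasing problem in models with rational spectral densities. *Econometrica* 51, 377–387.

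Linton, O. B., H. Tang and J. Wu (2022). A large confirmatory dynamic factor model for stock market returns in different time zones. arXiv:2202.03638.

Mariano, R. S. and Y. Murasawa (2003). A new coincident index of business cycles based on monthly and quarterly series. *Journal of Applied Econometrics* 18, 427–443.

Mlikota, M. (2026). Parameter identification and inference in discretely sampled or temporally aggregated autoregressions. arXiv:2608.13224, version of 10 September 2026.

Nijman, T. E. and F. C. Palm (1990). Parameter identification in ARMA processes in the presence of regular but incomplete sampling. *Journal of Time Series Analysis* 11, 239–248.

Palm, F. C. and T. E. Nijman (1984). Missing observations in the dynamic regression model. *Econometrica* 52, 1415–1435.

Pandit, S. M. and S. M. Wu (1975). Unique estimates of the parameters of a continuous stationary stochastic process. *Biometrika* 62, 497–501.

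Phillips, P. C. B. (1973). The problem of identification in finite parameter continuous time models. *Journal of Econometrics* 1, 351–362.

Schlemm, E. and R. Stelzer (2012). Quasi maximum likelihood estimation for strongly mixing state space models and multivariate Lévy-driven CARMA processes. *Electronic Journal of Statistics* 6, 2185–2234.

Tank, A., E. B. Fox and A. Shojaie (2019). Identifiability and estimation of structural vector autoregressive models for subsampled and mixed-frequency time series. *Biometrika* 106, 433–452.

Telser, L. G. (1967). Discrete samples and moving sums in stationary stochastic processes. *Journal of the American Statistical Association* 62, 484–499.

Zadrozny, P. A. (2016). Extended Yule–Walker identification of VARMA models with single- or mixed-frequency data. *Journal of Econometrics* 193, 438–446.
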